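\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Invariant factors from products of cyclotomic polynomials\\ with repeated factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f,g\in\Z[t]$ be products of cyclotomic polynomials, and let $F,G$ be their quotients by $\gcd(f,g)$. Noferini and Williams found the invariant factors of $f(C_g)$, where $C_g$ is the companion matrix of $g$, when $F$ or $G$ is squarefree. We allow arbitrary multiplicities. For each prime $p$ we give an explicit list that majorizes the $p$-adic valuations of the invariant factors and differs from them by at most $1+2\log_p\deg(FG)$ in every entry. The list is exact if and only if certain numbers of plane partitions are prime to $p$. We compute the correction, and hence the whole Smith form, when $F$ or $G$ is cubefree, when all cyclotomic indices are squarefree, and when $F$ and $G$ are powers of single cyclotomic polynomials. We also show that a logarithmic error does occur, and that an exact formula for all pairs would have to detect residues of binomial coefficients modulo $p$.
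\end{abstract}

\section{Introduction}

In \cite{NW21,NW25,NW26}, Noferini and Williams investigate the matrices $f(C_g)$, where $f,g\in\Z[t]$ and $C_g$ is the companion matrix of the monic polynomial $g$. Such a matrix represents multiplication by $f$ modulo $g$, so that
\begin{equation}\label{eq:coker}
\coker f(C_g)\cong\Z[t]/\langle f,g\rangle .
\end{equation}
Finding its Smith form $\SF(f(C_g))$ amounts to decomposing this group into cyclic summands. When $f$ and $g$ are products of cyclotomic polynomials $\Phi_n$, the group occurs in the homology of branched covers and in equivariant $K$-theory \cite[Section 4]{NW26}.

We write $\sim$ for unimodular equivalence and $\varphi$ for Euler's function. Given a prime $p$, we let $\nu$ be the valuation on $\overline{\QQ}_p$ with $\nu(p)=1$. The \emph{partial multiplicities} of a matrix at $p$ are the valuations of its nonzero invariant factors. The sum of the $m$ smallest ones is the least valuation of a minor of order $m$.

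Put $F:=f/\gcd(f,g)$ and $G:=g/\gcd(f,g)$. The earlier results closest to ours are the following.
\begin{itemize}
\item By \cite[Theorem A]{NW21}, $f(C_g)\sim F(C_G)\oplus0$, with a zero block of size $\deg\gcd(f,g)$.
\item The Swap Theorem \cite[Theorem 3.11]{NW25} says that $F(C_G)$ and $G(C_F)$ have the same nonunit invariant factors, as can also be seen from \eqref{eq:coker}.
\item The main result of \cite[Theorems 2.2 and 2.4]{NW26} is a formula for $\SF(f(C_g))$ when $f,g$ are products of cyclotomic polynomials and $F$ or $G$ is squarefree.
\end{itemize}

In this paper both $F$ and $G$ may have repeated factors. Theorem \ref{thm:main} makes no assumption on the multiplicities. It gives a closed formula for the partial multiplicities up to a logarithmic error, and a necessary and sufficient condition for the error to vanish. The condition always holds in the setting of \cite{NW26}. Theorems \ref{thm:short} and \ref{thm:two} compute the error in two further situations. In particular, the complete Smith form is now available with ``cubefree'' in place of ``squarefree'' (Theorem \ref{thm:global}). We do not obtain an exact formula for every pair, and Proposition \ref{prop:sharp} exhibits an obstacle to finding one.

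Our main tool is the classical residue pairing, from which we extract an approximate Hankel matrix for each cyclotomic factor. This step plays the role that \cite[Theorem 3.5]{NW26} plays in the squarefree case. The binomial determinants that then appear are known from tensor products of Jordan blocks in characteristic $p$; see \cite{GPX,Barry}. The error bound adapts the Wronskian proof of the Mason--Stothers theorem; Monsky \cite{Monsky} applied that theorem to a related problem over fields. The greedy procedure in Theorem \ref{thm:two} is a weighted version of Bhargava's $P$-orderings \cite{Bhargava}. The passage from prime power indices to arbitrary ones is taken from \cite{NW26}.

Section \ref{sec:main} states the results, Section \ref{sec:proofs} proves them, and Section \ref{sec:appl} gives two applications.

\section{Main results}\label{sec:main}

\subsection{Local Smith forms for prime power indices}

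Fix a prime $p$, disjoint nonempty finite sets $A,B$ of nonnegative integers, and positive integers $k_h$ for $h\in S:=A\cup B$. Let
\[
F:=\prod_{h\in A}\Phi_{p^h}^{k_h},\qquad G:=\prod_{h\in B}\Phi_{p^h}^{k_h},\qquad e_h:=\varphi(p^h).
\]
Set $\epsilon_h:=-1$ for $h\in A$ and $\epsilon_h:=1$ for $h\in B$. With sums taken over $j\in S$, define
\[
d_h:=-\epsilon_h\sum_{j<h}\epsilon_jk_je_j,\qquad
\alpha_h:=\sum_{j>h}k_j,\qquad
n_h:=\max\bigl(0,\min(d_h,k_he_h)\bigr).
\]
To interpret these numbers, build $F$ and $G$ by adjoining their factors in increasing order of index. Just before $\Phi_{p^h}^{k_h}$ is adjoined to one product, the degree of that product is smaller than the degree of the other by $d_h$. Adjoining the factor raises the minimum of the two degrees by $n_h$. Hence $\sum_hn_h=\min(\deg F,\deg G)$.

Both $F$ and $G$ are powers of $t-1$ modulo $p$, so this sum is also the number of positive partial multiplicities of $F(C_G)$. List these as $\lambda_0\geq\lambda_1\geq\cdots$, and cut the list into consecutive \emph{blocks} $(\lambda_{h,j})_{0\leq j<n_h}$ in increasing order of $h$. We compare them with
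\begin{equation}\label{eq:mu}
\mu_{h,j}:=\alpha_h+k_h+\left\lfloor\frac{d_h-1-j}{e_h}\right\rfloor-\left\lfloor\frac{j}{e_h}\right\rfloor\qquad(0\leq j<n_h).
\end{equation}
For $0\leq m\leq\min(q,k)$, let
\[
P_m(q,k):=\prod_{a=1}^{m}\prod_{b=1}^{k-m}\frac{q-m+a+b-1}{a+b-1},
\]
which is MacMahon's count of plane partitions in a box with sides $m$, $k-m$ and $q-m$. We call $(q,k)$ \emph{regular} if $p$ divides none of these integers. Note that $P_m(q,k)=1$ for $m=0$ and for $m=\min(q,k)$. Thus $(q,k)$ is regular if $\min(q,k)\leq1$. It is also regular if no positive multiple of $p$ lies in $[q-k+2,q+k-2]$.

\begin{theorem}\label{thm:main}
For every $h\in S$ with $n_h>0$, the following hold.
\begin{enumerate}
\item[(a)] We have $\sum_{i<j}\lambda_{h,i}\leq\sum_{i<j}\mu_{h,i}$ for $1\leq j\leq n_h$, with equality for $j=n_h$.
\item[(b)] We have $\lambda_{h,j}=\mu_{h,j}$ for all $j$ if and only if both $(\lfloor d_h/e_h\rfloor,k_h)$ and $(\lceil d_h/e_h\rceil,k_h)$ are regular.
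\item[(c)] For all $j$, we have $|\lambda_{h,j}-\mu_{h,j}|\leq\#S+\lfloor\log_p\deg(FG)\rfloor$.
\end{enumerate}
\end{theorem}

If $G$ is squarefree, then $k_h=1$ for $h\in B$, and $d_h\leq e_0+\cdots+e_{h-1}\leq e_h$ for $h\in A$. All the pairs in (b) are then regular. Hence \eqref{eq:mu} contains \cite[Theorem 2.2]{NW26}, in a form that is symmetric in $F$ and $G$.

\begin{example}
Let $p=2$, $F=\Phi_1^6\Phi_4^2$ and $G=\Phi_2^3\Phi_8^5$. The nonempty blocks are as follows.
\[
\begin{array}{c|c|c|c|c|c}
h&e_h&k_h&d_h&\alpha_h&(\mu_{h,j})_j\\\hline
1&1&3&6&7&15,13,11\\
3&4&5&7&0&6,6,6,5,4,4,4
\end{array}
\]
The numbers $P_1(6,3)=21$, $P_2(6,3)=15$ and $P_1(2,5)=5$ are odd. Therefore
\[
\SF(F(C_G))=I_{13}\oplus2^4I_3\oplus2^5\oplus2^6I_3\oplus2^{11}\oplus2^{13}\oplus2^{15}.
\]
\end{example}

The next theorem completes the calculation of every block of length at most $2e_h$.

\begin{theorem}\label{thm:short}
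Suppose that $0<n_h\leq2e_h$ and that the condition in Theorem \ref{thm:main}(b) fails. Then exactly one $\hat q\in\{\lfloor d_h/e_h\rfloor,\lceil d_h/e_h\rceil\}$ satisfies $\min(\hat q,k_h)=2$ and $p\mid\max(\hat q,k_h)$. Put
\[
\delta:=|d_h-\hat qe_h|,\qquad v:=\alpha_h+k_h+\hat q-2,\qquad
e^*:=\max\bigl(\{0\}\cup\{e_j:j\in S,\ 1\leq j<h,\ p\nmid k_j\}\bigr),
\]
and
\[
\kappa:=\begin{cases}\max(e^*-\delta,0),&\text{if }p\nmid\binom{k_h+\hat q-1}{\hat q},\\0,&\text{otherwise.}\end{cases}
\]
The list $(\mu_{h,j})_j$ contains $e_h-\delta$ copies of each of $v+1$ and $v-1$. The block $(\lambda_{h,j})_j$ is obtained from it by keeping $\kappa$ copies of each of these two values and changing their other copies to $v$.
\end{theorem}

The number $e^*$ has no counterpart in the squarefree case. Through it, a block depends on the individual multiplicities of the earlier factors modulo $p$, and not only on their total degrees.

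\begin{example}
Let $p=2$, $F=\Phi_1^5$ and $G=\Phi_2\Phi_4^2$. The block for $h=1$ is $(7)$. For $h=2$, formula \eqref{eq:mu} gives $(3,3,1,1)$, while $\hat q=v=2$, $\delta=0$ and $e^*=\kappa=1$. Hence $\SF(F(C_G))=2\oplus4\oplus4\oplus8\oplus128$.
\end{example}

For two cyclotomic factors we can treat all multiplicities. Let $J_q$ be the Jordan block of size $q$ with eigenvalue $p$.

\begin{theorem}\label{thm:two}
Let $A=\{h'\}$ and $B=\{h\}$ with $h'<h$. Write $k:=k_h$ and $d_h=qe_h+r$ with $0\leq r<e_h$. Then, over $\Z_p$,
\[
G(C_F)\sim(J_{q+1}^k)^{\oplus r}\oplus(J_q^k)^{\oplus(e_h-r)}.
\]
Moreover, let $1\leq m\leq q$ be any integers and put $K:=k+m-1$. For $a=0,\ldots,m-1$ in turn, choose $z_a\in\{0,\ldots,q-1\}$ to minimize
\[
\nu\Bigl(\binom Kz\prod_{b<a}(z-z_b)\Bigr)-z,
\]
and call the minimum $\gamma_a$. Then the $m$ smallest partial multiplicities of $J_q^k$ have sum
\[
\sum_{a=0}^{m-1}\Bigl(k+a+\gamma_a-\nu\bigl(K!/(K-a)!\bigr)\Bigr).
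\]
\end{theorem}

\subsection{Global Smith forms}

\begin{theorem}\label{thm:global}
Let $f,g$ be distinct products of cyclotomic polynomials, and let $F,G$ be their quotients by $\gcd(f,g)$. For a prime $p$ and a positive integer $a$ prime to $p$, let $F_{p,a}$ be the product in which each $\Phi_{p^h}$ occurs as often as $\Phi_{ap^h}$ occurs in $F$. Define $G_{p,a}$ likewise. Then, over $\Z_p$,
\begin{equation}\label{eq:global}
f(C_g)\sim\Bigl(\bigoplus_aF_{p,a}(C_{G_{p,a}})^{\oplus\varphi(a)}\Bigr)\oplus0,
\end{equation}
with a zero block of size $\deg\gcd(f,g)$. Merge and sort the lists \eqref{eq:mu} of all the summands. The result majorizes the list of positive partial multiplicities of $f(C_g)$ at $p$, and differs from it by at most $1+2\log_p\deg(FG)$ in each entry. The two lists agree if and only if every block satisfies the condition in Theorem \ref{thm:main}(b).

Theorems \ref{thm:main}, \ref{thm:short} and \ref{thm:two} give the exact partial multiplicities at every prime, and hence the Smith form over $\Z$, in each of the following cases:
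\begin{enumerate}
\item[(i)] $F$ or $G$ is cubefree;
\item[(ii)] every $n$ with $\Phi_n\mid FG$ is squarefree;
\item[(iii)] each of $F$ and $G$ is a power of one cyclotomic polynomial.
\end{enumerate}
For any pair, they give the exact partial multiplicities at each prime $p$ such that no multiplicity in $FG$ exceeds $2p-2$.
\end{theorem}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] Let $k=p^m$, $F=\Phi_1^{(p-1)k}$ and $G=\Phi_p^k$. The last entries of $(\lambda_{1,j})_j$ and $(\mu_{1,j})_j$ differ by $m$, while the bound in Theorem \ref{thm:main}(c) is $m+3$.
\item[(ii)] Let $i,k,u$ be positive integers with $i<p$ and $p\nmid u$. Put $\ell:=up^{(p-1)i+1}$, $F:=\Phi_p^\ell\Phi_{p^2}^k$ and $G:=\Phi_1^{ip(p-1)+1}$. The least partial multiplicity of $F(C_G)$ is at least $\ell+k-i$, and it is larger if and only if $u\equiv(-1)^ii\binom ki\pmod p$.
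\end{enumerate}
\end{proposition}

The formulae in the theorems above involve binomial coefficients only through their valuations. Part (ii) shows that, already for three cyclotomic factors, their residues matter too. For instance, let $p=a^2+b^2$ with $a\equiv1\pmod4$ and $b$ even, and take $k=2i=(p-1)/2$. Gauss's congruence $\binom ki\equiv2a\pmod p$ shows that the Smith forms for $u=1,\ldots,p-1$ determine $a$.

\section{Proofs of the main results}\label{sec:proofs}

We first attach to each block a matrix whose entries we know to leading order. Parts (a) and (b) of Theorem \ref{thm:main}, and Theorem \ref{thm:short}, are read off from this matrix. The remaining statements have separate proofs.

In the local arguments we regard $F$ and $G$ as polynomials in $x:=t-1$, and write $\phi_j:=\Phi_{p^j}(1+x)$. Then $\phi_0=x$ and
\begin{equation}\label{eq:eis}
\phi_j=x^{e_j}+pu_j,\qquad u_j\in\Z[x],\quad u_j(0)=1\qquad(j\geq1).
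\end{equation}
For $j\geq1$, the roots of $\phi_j$ have valuation $1/e_j$. In particular, no root of $F$ has the same valuation as a root of $G$. Roots are always counted with multiplicity.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Residues and pole orders}

For real $\sigma$, let $w_\sigma(\sum a_jx^j):=\min_j(\nu(a_j)+j\sigma)$ be the Gauss valuation, extended to rational functions. It is continuous in $\sigma$, and every monic polynomial $P$ satisfies
\begin{equation}\label{eq:gauss}
w_\sigma(P)=\sum_{P(\xi)=0}\min(\sigma,\nu(\xi))=\sigma\deg P-\sum_{P(\xi)=0}\max(\sigma-\nu(\xi),0).
\end{equation}
Thus $w_\sigma(\phi_j)=\min(e_j\sigma,1)$ for $j\geq1$. The following is the standard $p$-adic Cauchy estimate.

\begin{lemma}\label{lem:res}
Let $\Psi\in\QQ_p(x)$. The sum of the residues of $\Psi$ at its poles $\xi$ with $\nu(\xi)>\sigma$ lies in $\QQ_p$ and has valuation at least $w_\sigma(\Psi)+\sigma$. The same holds for the poles with $\nu(\xi)\geq\sigma$, and for those with $\nu(\xi)=\sigma$.
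\end{lemma}

\begin{proof}
The sums are Galois invariant, so they lie in $\QQ_p$. Suppose first that no pole has valuation $\sigma$. Write $\Psi=P/\prod(x-\xi)$ in lowest terms. Expand $1/(x-\xi)$ in powers of $\xi/x$ if $\nu(\xi)>\sigma$, and in powers of $x/\xi$ otherwise. By \eqref{eq:gauss}, the resulting Laurent series $\sum a_jx^j$ for $\Psi$ satisfies $\nu(a_j)+j\sigma\geq w_\sigma(\Psi)$. By partial fractions, $a_{-1}$ is the first sum. For general $\sigma$, taking limits from above and from below gives the first two claims, and subtraction gives the third.
\end{proof}

Any square matrix $M$ of size $n$ over $\QQ_p$ is equivalent over $\Z_p$ to $\bigoplus_jp^{-\pi_j}$, where $\pi_0\geq\pi_1\geq\cdots$ and $\pi_j=-\infty$ is allowed. We call the $\pi_j$ the \emph{pole orders} of $M$. The least valuation of a minor of order $j$ is $-\sum_{i<j}\pi_i$. The positive pole orders are determined by the group $(\Z_p^nM+\Z_p^n)/\Z_p^n$, so they do not change when an integral matrix is added to $M$.

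\subsubsection{Isolating a cyclotomic factor}

Fix $h$ with $n_h>0$; then $h\geq1$. By the Swap Theorem we may assume that $h\in B$. We drop the subscript from $d_h,e_h,k_h,\alpha_h$, and put $s:=1/e$. Factor
\[
F=F_-F_+,\qquad G=G_-\phi_h^kG_+,
\]
where the subscripts $-$ and $+$ collect the $\phi_j$ with $j<h$ and $j>h$, respectively. Let $c:=\deg G_-$. Then $\deg F_-=c+d>c$, so $c=\sum_{j<h}n_j$ and $\lambda_{h,j}=\lambda_{c+j}$. The roots of $F_-G_-$ have valuation at least $ps$, and those of $F_+G_+$ have valuation at most $s/p$.

With $j$ ranging over $S$, and with $\binom{-k}{a}:=0$ for $a<0$, define
\begin{gather*}
\theta_{il}:=k+\frac{d-1-i-l}{e},\qquad
U:=\prod_{j>h}u_j^{-k_j},\qquad
V:=\sum_{1\leq j<h}\epsilon_jk_ju_jx^{e-e_j},\\
R_a:=Uu_h^{-k-a}\left(\binom{-k}{a}+\binom{-k}{a+1}\frac V{u_h}\right)\in\Z_p[[x]]\qquad(a\in\Z).
\end{gather*}
Note that $R_a(0)=\binom{-k}a$. We write $[x^b]R$ for the coefficient of $x^b$ in $R$.

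\begin{proposition}\label{prop:key}
There is a square matrix $H=(H_{il})_{i,l\geq0}$ over $\QQ_p$, of size at least $ke$, with the following properties.
\begin{enumerate}
\item[(i)] Its positive pole orders are the positive terms of $\lambda_c-\alpha,\lambda_{c+1}-\alpha,\ldots$.
\item[(ii)] Write $d-1-i-l=ae+b$ with $0\leq b<e$. Then $p^{k+a}H_{il}\in\Z_p$. If $b=0$ or $d\geq e$, then also $p^{k+a}H_{il}\equiv[x^b]R_a\pmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We say that a matrix $M$ has \emph{excess} $\gamma$ if $\nu(M_{il})\geq\gamma-\theta_{il}$ for all $i,l$.

\emph{Step 1: the residue pairing.} Let $\beta_i:=x^{c+i}$ for $-c\leq i<0$, and $\beta_i:=x^iG_-$ for $0\leq i<\deg G-c$. These polynomials form a basis of $\Z_p[x]/\langle G\rangle$. Put
\[
\Gamma_{il}:=\sum_{\xi}\res_{x=\xi}\frac{p^\alpha\beta_i\beta_l}{FG},
\]
summing over the distinct roots of $G$. For a polynomial $P$, the sum of the residues of $P/G$ is the coefficient of $x^{\deg G-1}$ in $P\bmod G$. So, without the factor $p^\alpha/F$, the matrix $\Gamma$ would be antitriangular with ones on the antidiagonal. Replacing $1/F$ by the inverse of $F$ modulo $G$ does not alter the residues. Hence $\Gamma\sim p^\alpha F(C_G)^{-1}$, and the positive pole orders of $\Gamma$ are the positive numbers $\lambda_j-\alpha$.

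Write $\Gamma=\Gamma^-+\Gamma^0+\Gamma^+$, separating the roots of $G_-$, $\phi_h$ and $G_+$.

\emph{Step 2: the later factors.} For $0<\sigma\leq s$ we have
\[
w_\sigma(\beta_i)=(c+i)\sigma,\qquad w_\sigma(FG)\leq(2c+d+ke)\sigma+\alpha.
\]
By Lemma \ref{lem:res}, the roots of $G$ of valuation $\sigma$ contribute to $\Gamma_{il}$ an element of $\QQ_p$ of valuation at least $-\sigma e\theta_{il}$. Thus $\Gamma^0$ has excess $0$, and $\nu(\Gamma^+_{il})\geq-\max(\theta_{il},0)/p$. If $\theta_{il}<p$, this bound exceeds $-1$, so $\Gamma^+_{il}\in\Z_p$. If $\theta_{il}\geq p$, the bound is at least $1-\theta_{il}$. Therefore, up to an integral matrix, $\Gamma$ equals $\Gamma^-+E$, where $E$ is symmetric and $E-\Gamma^0$ has excess $1$. In particular, $E$ has excess $0$.

\emph{Step 3: the earlier factors.} Partition the matrices according to whether the indices are negative or not. Since $G_-\mid\beta_i$ for $i\geq0$, we have $\Gamma^-=M_0\oplus0$, with $M_0$ of size $c$ (possibly empty). Choose $\varpi\in\overline{\QQ}_p$ of valuation $ps$, and substitute $x=\varpi z$. By \eqref{eq:gauss},
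\[
G_-=\varpi^c\widetilde G(z),\qquad p^{-\alpha}FG/G_-=p^k\varpi^{c+d}\widetilde F(z),
\]
where $\widetilde F,\widetilde G$ have integral coefficients and $\widetilde G$ is monic. Consequently
\[
(M_0)_{il}=p^{-k}\varpi^{-(d-1-i-l)}\widetilde M_{il},
\]
where $\widetilde M_{il}$ is the sum of the residues of $z^{c+i}z^{c+l}/(\widetilde F\widetilde G)$ at the roots of $\widetilde G$. As in Step 1, $\widetilde M^{-1}\sim\widetilde F(C_{\widetilde G})$ is integral. Put $\gamma:=(d+1)/e$. Since $i+l\leq-2$, we get
\begin{equation}\label{eq:inv}
\nu\bigl((M_0^{-1})_{il}\bigr)\geq k+ps(d-1-i-l)\geq\theta_{il}+\gamma.
\end{equation}

Let $M:=M_0+E_{11}$. The $(i,l)$ entry of $(M_0^{-1}E_{11})^j$ has valuation at least $j\gamma+(l-i)/e$. By the Neumann series, $M$ is invertible and $M^{-1}$ also has entries of valuation at least $\theta_{il}+\gamma$. For $i<0\leq l$, the $(i,l)$ entry of $M^{-1}E_{12}$ then has valuation at least $\gamma+(l-i)/e>0$. So this matrix and its transpose $E_{21}M^{-1}$ are integral, and block elimination gives
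\[
\Gamma^-+E\sim M\oplus H',\qquad H':=E_{22}-E_{21}M^{-1}E_{12}.
\]
The same estimates show that $E_{21}M^{-1}E_{12}$ has excess $\gamma$. Thus $H'-\Gamma^0_{22}$ has excess $\min(1,\gamma)$.

The entries of $M^{-1}$ have valuation greater than $\theta_{00}>0$, so all $c$ pole orders of $M$ exceed $\theta_{00}$. Those of $H'$ are at most $\theta_{00}$, because $H'$ has excess $0$. Hence $M$ accounts for the $c$ largest pole orders, and $H'$ satisfies (i).

\emph{Step 4: the leading terms.} For $i,l\geq0$, the entry $\Gamma^0_{il}$ is the sum of the residues of $x^{i+l}\Psi$ at the roots of $\phi_h$, where $\Psi:=p^\alpha G_-^2/(FG)$. By \eqref{eq:eis},
\[
w_s\bigl(\phi_j/(pu_j)-1\bigr)\geq1\quad(j>h),\qquad
w_s\bigl(\phi_j/x^{e_j}-1\bigr)=1-e_j/e\geq\tfrac12\quad(1\leq j<h).
\]
Expanding the earlier factors to first order, we find
\[
w_s(\Psi/\Psi_0-1)\geq1,\qquad\text{where }\Psi_0:=Ux^{-d}(1+pVx^{-e})\phi_h^{-k}.
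\]
For $0<\sigma\leq s$ we have $w_\sigma(x^{i+l}\Psi_0)+\sigma=-\sigma e\theta_{il}$. By Lemma \ref{lem:res} with $\sigma=s$, replacing $\Psi$ by $\Psi_0$ changes $\Gamma^0_{22}$ by a matrix of excess $1$.

The poles of $x^{i+l}\Psi_0$ of positive valuation are among $0$ and the roots of $\phi_h$. Letting $\sigma\to0$ in Lemma \ref{lem:res} shows that their residues have an integral sum. Hence we can add an integral matrix to $-H'$ to obtain a matrix $H$ that differs from $(\res_{x=0}x^{i+l}\Psi_0)_{i,l}$ by a matrix of excess $\min(1,\gamma)$. This $H$ still satisfies (i).

Finally, the binomial expansion of $(pu_h+x^e)^{-k}$ at $x=0$ gives
\[
\res_{x=0}x^{i+l}\Psi_0=\sum_{a'\leq a}p^{-k-a'}[x^{(a-a')e+b}]R_{a'}.
\]
After multiplication by $p^{k+a}$, this is integral and congruent to $[x^b]R_a$. The remaining part of $p^{k+a}H_{il}$ has valuation at least $\min(1,\gamma)-b/e$. This number exceeds $-1$, and it is positive if $b=0$ or $d\geq e$. Since the entries lie in $\QQ_p$, (ii) follows.
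\end{proof}

\subsubsection{Proof of (a) and (b)}

Let $\pi_0\geq\pi_1\geq\cdots$ be the pole orders of $H$, and put $\mu_j:=\mu_{h,j}-\alpha$. By Proposition \ref{prop:key}(ii),
\[
\nu(H_{il})\geq-k-\left\lfloor\frac{d-1-i-l}e\right\rfloor\geq-k-\left\lfloor\frac{d-1-i}e\right\rfloor+\left\lfloor\frac le\right\rfloor .
\]
The last expression is a sum of a nondecreasing function of $i$ and a nondecreasing function of $l$. Applying it to the minors of order $j$ gives
\begin{equation}\label{eq:major}
\sum_{i<j}\pi_i\leq\sum_{i<j}\mu_i\qquad(0\leq j\leq n_h).
\end{equation}

Write $d=qe+r$ with $0\leq r<e$. Call $j\in\{0,\ldots,n_h\}$ a \emph{corner} if $j\equiv0$ or $j\equiv d\pmod e$. Both $0$ and $n_h$ are corners, and $\mu_i$ is constant on $j\leq i<j'$ for consecutive corners $j<j'$. With braces denoting fractional parts,
\begin{equation}\label{eq:frac}
\theta_{ii}-\mu_i=\{(d-1-i)/e\}-\{i/e\}.
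\end{equation}
If $j$ is a corner, the numbers $d-1-i$ and the numbers $i$, for $0\leq i<j$, have the same residues modulo $e$ up to order. Hence $\sum_{i<j}\mu_i=\sum_{i<j}\theta_{ii}$.

Since $\nu(H_{il})\geq-\theta_{il}$, every minor of order $j$ other than the leading principal one has valuation greater than $-\sum_{i<j}\theta_{ii}$. In the leading one, scale the rows and columns so that $H_{il}$ becomes $p^{\theta_{il}}H_{il}$, using a fixed $e$-th root of $p$. By Proposition \ref{prop:key}(ii), the scaled entry reduces to $\binom{-k}a$ if $d-1-i-l=ae$, and to $0$ if $e\nmid d-1-i-l$. Let $D_j$ be the determinant of order $j$ with these integer entries. We have shown:
\begin{equation}\label{eq:corner}
\text{equality holds in \eqref{eq:major} at a corner $j$ if and only if $p\nmid D_j$.}
\end{equation}

To evaluate $D_j$, sort the rows and columns by their residues modulo $e$. Rows in the class of $i$ meet only columns in the class of $d-1-i$. This matching preserves the sets of classes $\{0,\ldots,r-1\}$ and $\{r,\ldots,e-1\}$. At a corner, the matrix therefore splits into square pieces
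\[
\left(\binom{-k}{q'-1-i-l}\right)_{0\leq i,l<m},
\]
with $q'=q+1$ for the first $r$ classes and $q'=q$ for the others. Now $(-1)^a\binom{-k}a$ is the complete symmetric polynomial of degree $a$ evaluated at $k$ ones. Reverse the columns and apply the Jacobi--Trudi identity. Up to sign, the determinant of the piece is the Schur polynomial of the partition with $m$ parts equal to $q'-m$, evaluated at $k$ ones. By Weyl's dimension formula, this value is $P_m(q',k)$; see \cite[Chapter I, Section 3]{Macdonald} for both facts. Thus, omitting the first factors when $r=0$,
\begin{equation}\label{eq:D}
D_{me}=\pm P_m(q+1,k)^rP_m(q,k)^{e-r},\qquad
D_{me+r}=\pm P_{m+1}(q+1,k)^rP_m(q,k)^{e-r}.
\end{equation}

Whether $n_h=ke$ or $n_h=d<ke$, we find $D_{n_h}=\pm1$. So \eqref{eq:major} is an equality for $j=n_h$, and comparison with $j=n_h-1$ gives $\pi_{n_h-1}\geq\mu_{n_h-1}\geq1$. By Proposition \ref{prop:key}(i), $\pi_j=\lambda_{h,j}-\alpha$ for all $j<n_h$. This proves (a).

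As $j$ runs through the corners, the factors in \eqref{eq:D} run through all the $P_m(q,k)$ and, if $r>0$, all the $P_m(q+1,k)$. By \eqref{eq:corner}, the condition in (b) therefore means that \eqref{eq:major} is an equality at every corner. This is clearly necessary for $\pi_i=\mu_i$ to hold for all $i<n_h$. Conversely, if \eqref{eq:major} is an equality at $j$ and at $j'>j$, then its instances $j+1$ and $j'-1$ give
\begin{equation}\label{eq:between}
\mu_j\geq\pi_j\geq\cdots\geq\pi_{j'-1}\geq\mu_{j'-1}.
\end{equation}
For consecutive corners the two ends agree. This proves (b).\qed

\subsubsection{Proof of (c)}

Fix $j<n_h$. Put $i:=c+j$, $\lambda:=\lambda_i$, $L:=\lfloor\log_p\deg(FG)\rfloor$, and
\[
\tau:=\alpha+\theta_{jj}=w_s(FG)-(2i+1)s.
\]
By \eqref{eq:frac}, $|\tau-\mu_{h,j}|<1$. Since $\lambda$ and $\mu_{h,j}$ are integers, it suffices to prove that $|\lambda-\tau|\leq\#S+L$. Note that each of $F$ and $G$ has at least $c+n_h>i$ roots of valuation at least $s$.

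We use two estimates for the Wronskian $W(X,Y):=X'Y-XY'$. First, suppose that $X,Y\in\Z_p[x]$ satisfy $F\mid X$, $G\mid Y$ and $X\equiv Y\pmod{p^\lambda}$. Then $W(X,Y)$ is divisible by $p^\lambda$ and by the monic polynomial $FG/\prod_{l\in S}\phi_l$, hence by their product. Therefore
\begin{equation}\label{eq:W1}
w_\sigma(W(X,Y))\geq\lambda+w_\sigma(FG)-\#S\qquad(0\leq\sigma\leq1).
\end{equation}
Second, let $X,Y$ be any nonzero polynomials in $\QQ_p[x]$ of degree at most $\deg(FG)$. Suppose that they have different numbers of roots of valuation greater than $\sigma$, or different numbers of roots of valuation at least $\sigma$. The difference is a nonzero integer of valuation at most $L$, and it is the corresponding sum of residues of $X'/X-Y'/Y$. By Lemma \ref{lem:res},
\begin{equation}\label{eq:W2}
w_\sigma(W(X,Y))+\sigma\leq w_\sigma(XY)+L.
\end{equation}

\emph{The lower bound.} The $\Z_p$-module $p^\lambda(\Z_p[x]/\langle F,G\rangle)$ can be generated by $i$ elements. By the Cayley--Hamilton Theorem, it is annihilated by a monic polynomial $Z_1$ of degree $i$. Thus $Z:=p^\lambda Z_1=X-Y$, where $F\mid X$ and $G\mid Y$ in $\Z_p[x]$. Reducing modulo $FG$, we may assume that $X$ and $Y$ have degree less than $\deg(FG)$.

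Some $T\in\{X,Y\}$ satisfies $w_s(T)\leq w_s(Z)\leq\lambda+is$. This $T$ is nonzero and has more than $i$ roots of valuation at least $s$, whereas $Z$ has at most $i$. Also $W(T,Z)=-W(X,Y)$. Applying \eqref{eq:W1} to $X,Y$ and \eqref{eq:W2} to $T,Z$ gives
\[
\lambda+w_s(FG)-\#S+s\leq2(\lambda+is)+L.
\]
Hence $\lambda\geq\tau-\#S-L$.

\emph{The upper bound.} At least $i+1$ invariant factors of $F(C_G)$ are divisible by $p^\lambda$. So the ideal generated by $F$ in $\Z_p[x]/\langle G,p^\lambda\rangle$ can be generated over $\Z_p$ by $\deg G-i-1$ elements, and it is annihilated by a monic polynomial $X_1$ of that degree. Let $Y_1$ be the quotient in the division of $X_1F$ by $G$; it is monic of degree $\deg F-i-1$. Then $X:=X_1F$ and $Y:=Y_1G$ are monic of equal degree, and $X\equiv Y\pmod{p^\lambda}$.

Call $\sigma\geq0$ \emph{balanced} if $X$ and $Y$ have equally many roots of valuation $\sigma$. Recall that $F$ and $G$ share no root valuation. Hence, at a balanced valuation, $X_1$ has at least as many roots as $G$, and $Y_1$ has at least as many as $F$. But $G$ has $\deg G-c>\deg X_1$ roots of valuation at most $s$. So there is a least unbalanced $\sigma$, and it satisfies $\sigma\leq s$.

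For this $\sigma$, estimate \eqref{eq:W2} applies to $X,Y$. All smaller valuations are balanced, so \eqref{eq:gauss} gives
\[
w_\sigma(X_1)\leq w_\sigma(G)-(i+1)\sigma,\qquad w_\sigma(Y_1)\leq w_\sigma(F)-(i+1)\sigma.
\]
Combining these with \eqref{eq:W1} and \eqref{eq:W2}, and discarding a term $-2\sigma$, we obtain
\[
\lambda\leq w_\sigma(FG)-(2i+1)\sigma+\#S+L.
\]
The function $w_\sigma(FG)-(2i+1)\sigma$ increases on $[0,s]$, because $FG$ has at least $2i+2$ roots of valuation at least $s$. Hence $\lambda\leq\tau+\#S+L$.\qed

\subsection{Proof of Theorem \ref{thm:short}}

We keep the notation above. Since $n_h\leq2e$, both pairs $(q',k)$ in Theorem \ref{thm:main}(b) have $\min(q',k)\leq2$. Such a pair fails to be regular exactly when $\min(q',k)=2$ and $p$ divides $P_1(q',k)=\max(q',k)$. If this happened for two consecutive values of $q'$, then $k=2$ and $p$ would divide both values. So $\hat q$ is unique. Also $\hat q\geq2$ gives $d>e$, so all the congruences in Proposition \ref{prop:key}(ii) hold. There are two cases.

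\begin{itemize}
\item Suppose that $d=\hat qe-\delta$. The list $(\mu_{h,j})_j$ begins with $e-\delta$ copies of $v+1$, then $\delta$ copies of $v$, then $e-\delta$ copies of $v-1$. It ends there unless $\hat q\geq3$ and $\delta>0$. In that event $k=2$, and $\delta$ copies of $v-2$ follow. These last entries are exact by \eqref{eq:corner} and \eqref{eq:between}, because $D_{2e-\delta}=\pm(\hat q-1)^\delta$ is prime to $p$.

The matrix $p^{k+\hat q-1}H$ is integral, and its rank modulo $p$ is the number of $\lambda_{h,j}$ equal to $v+1$.

\item Suppose that $d=\hat qe+\delta$ with $\delta>0$. Then $d>2e$, so $k=2$. The list consists of the values $v+2$, $v+1$, $v$, $v-1$, repeated $\delta$, $e-\delta$, $\delta$, $e-\delta$ times, respectively. Since $D_\delta=\pm(\hat q+1)^\delta$ is prime to $p$, the first $\delta$ entries are exact, and the leading $\delta\times\delta$ submatrix of the integral matrix $p^{k+\hat q}H$ is unimodular.

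All the other entries of $p^{k+\hat q}H$ are divisible by $p$. Eliminating the leading submatrix therefore changes the trailing submatrix only by multiples of $p^2$. So the number of $\lambda_{h,j}$ equal to $v+1$ is the rank modulo $p$ of $(p^{k+\hat q-1}H_{\delta+i,\delta+l})_{i,l\geq0}$.
\end{itemize}

In both cases, \eqref{eq:major} is an equality at both ends of the range of $2e-\delta$ entries still to be determined. These entries thus have mean $v$, and by \eqref{eq:between} they lie in $\{v-1,v,v+1\}$. Hence $v+1$ and $v-1$ occur equally often, and it remains to compute the rank.

By Proposition \ref{prop:key}(ii), in both cases the matrix reduces to $([x^{e-\delta-1-i-l}]R_{\hat q-1})_{i,l}$ modulo $p$. This antitriangular Hankel matrix has rank $\max(e-\delta-\omega,0)$, where $\omega\leq\infty$ is the order of vanishing of $R_{\hat q-1}\bmod p$ at $x=0$. Now $\binom{-k}{\hat q-1}=\pm\max(\hat q,k)$ is divisible by $p$. So $R_{\hat q-1}$ is congruent to a unit times $\binom{k+\hat q-1}{\hat q}V$. Finally, $V\bmod p$ has order $e-e^*$ if $e^*>0$, and is zero otherwise. The rank is therefore $\kappa$.\qed

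\subsection{Proof of Theorem \ref{thm:two}}

Let $n:=e_h/e_{h'}$ and $u:=(\phi_h-\phi_{h'}^n)/p\in\Z[x]$. Either $\phi_{h'}(0)=0$, or $\phi_{h'}(0)=p$ and $n\geq2$. So $u(0)\equiv1\pmod p$, and $u$ is a unit of the local ring $\Z_p[x]/\langle F\rangle$. In this ring put $y:=\phi_{h'}^n/u$, so that $G=u^k(p+y)^k$. Consider the elements
\[
x^a\phi_{h'}^by^j\qquad(0\leq a<e_{h'},\quad0\leq b<n,\quad j\geq0,\quad b+nj<k_{h'}).
\]
Modulo $p$, their orders in $x$ are $0,1,\ldots,\deg F-1$, each once, so they form a basis. Moreover $\phi_{h'}^by^j=0$ if $b+nj\geq k_{h'}$. Thus $y$ acts with one nilpotent Jordan block for each pair $(a,b)$. Its size is $q+1$ if $a+be_{h'}<r$, and $q$ otherwise. This proves the first statement.

For the second, row $i$ of $J_q^k$ lists the coefficients of $y^i(p+y)^k$ modulo $y^q$. The minors in rows $i_1,\ldots,i_m$ are, up to sign, the coefficients of
\[
\det(y_a^{i_b})_{a,b}\prod_{a=1}^m(p+y_a)^k\quad\text{modulo }\langle y_1^q,\ldots,y_m^q\rangle
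\]
at monomials with distinct exponents; the other coefficients vanish. The alternant $\det(y_a^{i_b})$ is divisible over $\Z$ by the Vandermonde determinant. Hence every minor of order $m$ is an integer combination of minors in the rows $0,\ldots,m-1$; compare \cite{LT}.

The minor in these rows and in columns $l_0,\ldots,l_{m-1}$ equals $p^{\sum_a(k+a-l_a)}\det\binom k{l_b-a}$. The polynomials $y^a(1+y)^k$ and the polynomials $(1+y)^{K-a}$, for $0\leq a<m$, span the same lattice. So, up to the sign of the determinant, we may replace $\binom k{l-a}$ by
\[
\binom{K-a}l=\frac{(K-a)!}{K!}\binom Kl\prod_{i<a}(K-l-i).
\]
The last product is, up to sign, monic of degree $a$ in $l$. After the row constants are extracted, row operations turn it into $\prod_{i<a}(l-z_i)$. The minor is therefore
\[
\pm\prod_{a<m}\frac{p^{k+a}(K-a)!}{K!}\cdot\det\left(p^{-l_b}\binom K{l_b}\prod_{i<a}(l_b-z_i)\right)_{0\leq a,b<m}.
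\]
Every entry in row $a$ has valuation at least $\gamma_a$. The $\gamma_a$ are finite, because $m\leq\min(q,K+1)$, so the $z_a$ are distinct. For $l_b=z_b$ the matrix is triangular, with diagonal valuations $\gamma_a$. This gives the least valuation of a minor of order $m$.\qed

\subsection{Proofs of Theorem \ref{thm:global} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For \eqref{eq:global} we follow \cite[Section 3.2]{NW26}, where this reduction does not depend on squarefreeness. By \cite[Theorem A]{NW21}, it suffices to treat $F(C_G)$. Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\QQ_p$ that contains the $a$-th roots of unity for every $a$ that occurs. These roots are distinct modulo $p$. We have
\[
\Phi_{ap^h}(t)=\prod_{\Phi_a(\zeta)=0}\zeta^{e_h}\Phi_{p^h}(t/\zeta),\qquad
\zeta^{e_h}\Phi_{p^h}(t/\zeta)\equiv(t-\zeta)^{e_h}\pmod p.
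\]
The finite ring $\mathcal O[t]/\langle F,G\rangle$ is the product of its localizations at the ideals $\langle p,t-\zeta\rangle$. In each of them, the factors belonging to the other roots are units. If $\zeta$ has order $a$, the substitution $t\mapsto\zeta t$ therefore identifies the localization with $\mathcal O[t]/\langle F_{p,a},G_{p,a}\rangle$. Extending scalars to $\mathcal O$ preserves partial multiplicities, so \eqref{eq:global} follows.

Majorization is preserved when lists are merged. A block that differs from its list \eqref{eq:mu} has a strictly smaller sum of squares, by Theorem \ref{thm:main}(a). So the merged lists agree only if all blocks do. For each summand we have
\[
\deg(FG)\geq e_0+\cdots+e_{\#S-1}=p^{\#S-1}.
\]
The error bound now follows from Theorem \ref{thm:main}(c), since sorting two lists does not increase their largest entrywise difference.

If $G$ is cubefree, then in every summand $k_h\leq2$ for $h\in B$, and $d_h\leq2(e_0+\cdots+e_{h-1})\leq2e_h$ for $h\in A$. The case of $F$ is symmetric. If all multiplicities are at most $2p-2$, then $d_h\leq(2p-2)p^{h-1}=2e_h$ for $h\geq1$. In each of these situations $n_h\leq2e_h$ for all $h$, so Theorem \ref{thm:main}(b) or Theorem \ref{thm:short} determines every block. In cases (ii) and (iii), each summand involves at most two distinct cyclotomic factors. It is then either unimodular or covered by Theorem \ref{thm:two} and the Swap Theorem.
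\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) By Theorem \ref{thm:two}, the least partial multiplicity is the least valuation of an entry of $J_k^k$. This is $\min_{1\leq j\leq k}(j+m-\nu(j))=m+1$, whereas the last entry of \eqref{eq:mu} is $1$. Also $\#S=2$ and $\deg(FG)=2(p-1)p^m$, so the bound is $m+3$.

(ii) The least partial multiplicity is the least valuation of a coefficient of $F\bmod G$. In $\Z_p[x]/\langle G\rangle$, put $y_j:=x^{e_j}/u_j$. By \eqref{eq:eis}, $F$ is a unit times
\[
p^{\ell+k-i}\sum_{a+pb\leq pi}\binom\ell a\binom kb\,p^{i-a-b}\,y_1^ay_2^b .
\]
For $1\leq a\leq pi<p^2$ we have $\nu\binom\ell a\geq\nu(\ell)-\nu(a)\geq(p-1)i$. So all terms of the sum are integral, and only $(a,b)=(0,i)$ and $(a,b)=(pi,0)$ can survive modulo $p$. Here $y_2^i=y_1^{pi}=x^{ip(p-1)}$, and
\[
p^{-(p-1)i}\binom\ell{pi}=\frac ui\prod_{j=1}^{pi-1}\frac{\ell-j}j\equiv(-1)^{i-1}\frac ui\pmod p.
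\]
The sum thus vanishes modulo $p$ exactly when $\binom ki\equiv(-1)^iu/i$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Equivariant $K$-theory of products of spheres}

Let $E$ and $E'$ be nonzero complex representations of the circle group $\mathbb T$, with positive weights $a_i$ and $b_j$. Put $f:=\prod_i(t^{a_i}-1)$ and $g:=\prod_j(t^{b_j}-1)$. The Gysin sequence arising from the Thom isomorphism \cite[Section 3]{Segal} shows that the unit sphere $S(E')$ has $K^0_{\mathbb T}=\Z[t]/\langle g\rangle$ and $K^1_{\mathbb T}=0$. A second application gives
\[
K^0_{\mathbb T}(S(E)\times S(E'))\cong\Z[t]/\langle f,g\rangle .
\]
The groups in \cite[Section 4.2]{NW26} correspond to $\dim E'=1$. If $\dim E'=2$, then $g$ is cubefree, and Theorem \ref{thm:global} determines the group for every $E$.

\begin{example}
Let $q\geq1$. Suppose that $E'$ has weights $p,p$, and that $E$ has $q(p-1)+2$ weights, all equal to $1$. Then $F=\Phi_1^{q(p-1)}$ and $G=\Phi_p^2$, and the group is
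\[
\begin{cases}
\Z^2\oplus(\Z/p^{q-1}\Z)^{p-1}\oplus(\Z/p^{q+1}\Z)^{p-1},&\text{if }p\nmid q,\\
\Z^2\oplus(\Z/p^q\Z)^{2p-2},&\text{if }p\mid q.
\end{cases}
\]
\end{example}

\subsection{Smith forms of matrix powers}

If $g$ is cubefree, Theorem \ref{thm:global} gives the Smith form of every power of $X:=f(C_g)$. An \emph{eventual period} is an integer $T\geq1$ such that $\SF(X^{m+T})=D\SF(X^m)$ for a fixed diagonal matrix $D$ and all large $m$. For squarefree $g$, the least one is the least common denominator of the valuations of the nonzero eigenvalues \cite[Section 4.3]{NW26}. One repeated factor can multiply it by $p$.

\begin{example}
Let $h\geq1$, $e:=\varphi(p^h)$, $f=\Phi_1$ and $g=\Phi_{p^h}^2$. The eigenvalues of $X$ have valuation $1/e$, and $|\det X|=p^2$. Let $m\geq2e$. By Theorems \ref{thm:main} and \ref{thm:short}, replacing $m$ by $m+pe$ adds $p$ to every partial multiplicity of $X^m$ at $p$. The largest of them is $\lceil m/e\rceil$ if $p$ divides this number, and $\lceil m/e\rceil+1$ otherwise. An eventual period $T$ must raise it by the constant $T/e$, which forces $pe\mid T$. Hence the least eventual period is $pe$.
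\end{example}

\section*{AI statement}

This paper was written by an AI system. No machine computation was used in the proofs or the examples.

\begin{thebibliography}{99}
\bibitem{Barry} M. J. J. Barry, On a question of Glasby, Praeger, and Xia, arXiv:1402.6565.
\bibitem{Bhargava} M. Bhargava, $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings, \emph{J. Reine Angew. Math.} 490 (1997), 101--127.
\bibitem{GPX} S. P. Glasby, C. E. Praeger and B. Xia, Decomposing modular tensor products, and periodicity of `Jordan partitions', arXiv:1401.2748.
\bibitem{LT} D. Laksov and A. Thorup, A determinantal formula for the exterior powers of the polynomial ring, \emph{Indiana Univ. Math. J.} 56 (2007), 825--845.
\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd edition, Oxford University Press, 1995.
\bibitem{Monsky} P. Monsky, Mason's theorem and syzygy gaps, \emph{J. Algebra} 303 (2006), 373--381.
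\bibitem{NW21} V. Noferini and G. Williams, Matrices in companion rings, Smith forms, and the homology of 3-dimensional Brieskorn manifolds, \emph{J. Algebra} 587 (2021), 1--19.
\bibitem{NW25} V. Noferini and G. Williams, Smith forms of matrices in companion rings, with group theoretic and topological applications, \emph{Linear Algebra Appl.} 708 (2025), 372--404.
\bibitem{NW26} V. Noferini and G. Williams, Invariant factors from products of cyclotomic polynomials, with applications, arXiv preprint, October 2026.
\bibitem{Segal} G. Segal, Equivariant $K$-theory, \emph{Publ. Math. IH\'ES} 34 (1968), 129--151.
\end{thebibliography}

\end{document}
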